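# From Slow Progress to Large Space in Tree-Like Cutting Planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galesi, Pudlák and Thapen showed that cutting planes can refute any unsatisfiable CNF formula over $n$ variables with five inequalities in memory, using exponentially large coefficients and $O(n^2)$ bits. We prove that for tree-like refutations this number of bits is optimal up to polylogarithmic factors. Random CNF formulas of logarithmic width and polynomial size require total space $n^2/\operatorname{polylog} n$. If the coefficients have $\lambda$ bits, they require $n/(\lambda\operatorname{polylog} n)$ inequalities in memory, which is tight up to polylogarithmic factors for every $\lambda\le n$. The bounds hold for refutations of any length, with arbitrary semantic inferences, and even if inequalities over fewer than $cn$ variables can be reused freely, for a constant $c>0$. The main tool is a geometric argument showing that a sequence of halfspaces can grow slowly only if their coefficients are large. We do not settle the case of unrestricted reuse.

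## 1 Introduction

A *cutting planes refutation* [CCT87] of a CNF formula writes the clauses as linear inequalities and derives $0\ge 1$ from them by linear combinations and rounding. It is *tree-like* if each derived inequality is used as a premise at most once. Cutting planes models the reasoning of integer programming and pseudo-Boolean solvers, and its refutations can be exponentially shorter than those of resolution.

The study of the memory needed to verify a proof began with [ET01, ABRW02]. *Line space* counts the lines held in memory at one time, and *total space* counts the symbols. For resolution, both measures are bounded below in terms of width. Atserias and Dalmau [AD08] proved this for line space, and Filmus et al. [FLM+14] gave an elementary proof and asked how far such arguments extend beyond resolution. Total space is at least quadratic in the width [Bon16], and is $\Theta(n^2)$ for random formulas [BGT16]. For polynomial calculus, monomial space is at least of the order of the square root of the width [GKT25].

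Cutting planes behaves differently. Galesi, Pudlák and Thapen [GPT15] showed that line space five always suffices. Their refutation enumerates all assignments with one inequality whose coefficients have $n$ bits, so its total space is $O(n^2)$. They also proved a slowly growing lower bound on line space when the coefficients are bounded by a constant. This raises two questions: how large must the coefficients be when line space is small, and can quadratic total space be avoided? The known length-space trade-offs [HN12, GP18, dRNV16, dRMN+20] give no answer, since they say nothing about refutations of length $2^n$. To our knowledge, no published lower bound on total space is superlinear in $n$, even for tree-like refutations.

### 1.1 Our Contributions

We answer both questions for tree-like refutations, up to polylogarithmic factors. Random CNF formulas of logarithmic width, as studied in [FPPR17, HP17], require total space $n^2/\operatorname{polylog} n$. Moreover, line space multiplied by the bit length of the coefficients must be at least $n/\operatorname{polylog} n$. In particular, polynomially bounded coefficients force nearly linear line space, and constant line space forces coefficients of magnitude $2^{n/\operatorname{polylog} n}$.

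In tree-like resolution, space lower bounds come from finding inferences with two hard premises, one of which must be stored while the other is derived [ET01]. Cutting planes can avoid such inferences by maintaining a single inequality that excludes a few more assignments at each step. We show that this kind of progress has the same price. If a typical step excludes a $2^{-r}$ fraction of the assignments under consideration, then the stored inequality needs coefficients with $r/\operatorname{polylog} n$ bits.

Several ingredients come from earlier work. We start from the first line falsified by a small partial assignment, as in the total space bounds of [BGT16, Bon16]. We shrink an interval of the refutation while restricting the set of assignments, as in [GKT25]. The geometric part uses Chow's vector of a halfspace [Cho61], and controls a set of assignments by linear measurements in a way related to outlier removal [DV04] and to Eldan's measure decompositions [Eld20].

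### 1.2 Outline of This Paper

Section 2 contains definitions and the matching upper bound. Section 3 states the theorem and establishes what we need about random formulas. Section 4 introduces a measure on sets of assignments, and Section 5 uses it to prove the theorem. Section 6 explains where the argument needs tree-likeness, and Section 7 lists open problems.

## 2 Preliminaries

Logarithms are in base 2, we write $\ell=\log n$, and $n$ is assumed to be sufficiently large. A *line* is an inequality $a\cdot x\ge\theta$ with $a\in\mathbb Z^n$ and $\theta\in\mathbb Z$, evaluated on $\{0,1\}^n$. A clause is identified with the line saying that the sum of its literals is at least 1. A line is *true* (*false*) *on* a set if it is true (false) at every point of the set.

We work with the semantic version of cutting planes (see [FHL16]), which includes the usual rules. A *refutation* of $F$ is a sequence of configurations, each a multiset of lines. It starts with the empty configuration and ends with one containing $0\ge1$. There are three kinds of steps.

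- **Axiom download:** add a clause of $F$.
- **Inference:** add a line implied over $\{0,1\}^n$ by some lines of the configuration, called its *premises*.
- **Erasure:** remove a line.

Different occurrences of an inequality count as different lines. A line is *reused* if it is a premise of more than one inference. The *size* of a line is one plus the sum of the binary lengths of its non-zero coefficients. The *line space* of a refutation is the largest number of lines in a configuration, and its *total space* is the largest total size of a configuration. Charging also for constant terms or variable names would only strengthen our lower bounds.

The following upper bound is a blockwise version of the enumeration in [GPT15].

**Proposition 2.1.** *For $1\le\lambda\le n$, every unsatisfiable CNF formula over $n$ variables has a tree-like semantic refutation with coefficients of at most $\lambda+1$ bits, line space $O(n/\lambda)$ and total space $O(n^2)$.*

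*Proof.* Split the variables into blocks of at most $\lambda$ variables. For an assignment $\rho$ to an initial sequence of blocks, we derive the clause excluding $\rho$. If $\rho$ is total, this clause follows from an axiom. Otherwise, let $D$ count the variables that disagree with $\rho$, and let $X\in[0,2^b)$ be the number encoded by the next block, of $b$ variables. Let $I_u$ be the line $2^bD+X\ge u$. The line $I_0$ is valid, $I_{u+1}$ follows from $I_u$ and the clause excluding $\rho$ together with $X=u$, and $I_{2^b}$ implies the clause excluding $\rho$. The recursion stores one line per block. ∎

Besides Hoeffding's inequality, we use two standard facts. First, halfspaces define at most $2^{2n^2}$ subsets of $\{0,1\}^n$ [Mur71]. Second, there is a constant $c>0$ such that for every orthogonal projection $P$ of rank $r$ and independent uniform $x,x'\in\{0,1\}^n$,
$$\Pr\bigl[\,|P(x-x')|^2\le r/4\,\bigr]\le 2e^{-cr}. \tag{2.1}$$
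This follows from the Hanson–Wright inequality [RV13], since the expectation of $|P(x-x')|^2$ is $r/2$.

## 3 Space Lower Bounds for Random Formulas

Let $\varepsilon=10^{-6}$, $k=\lceil 50\ell\rceil$ and $h=\lfloor\varepsilon n/2\rfloor$. Let $F$ consist of $n2^k$ independent, uniformly random clauses on $k$ distinct variables each. Call a line *wide* if it has at least $h$ non-zero coefficients.

**Theorem 3.1.** *With probability $1-o(1)$, the formula $F$ is unsatisfiable, and every semantic cutting planes refutation of $F$ that reuses no wide line satisfies the following.*

1. *Its total space is $\Omega(n^2/\log^{20}n)$.*
2. *If its coefficients have at most $\lambda$ bits, its line space is $\Omega\bigl(n/((\lambda+\log n)\log^{19}n)\bigr)$.*

The proof walks backwards through the refutation, keeping a large set of assignments on which the current line is false. We show that whenever this set must shrink by a factor $2^r$, the refutation has to store about $r$ additional bits on each of $\Omega(n)$ variables, up to polylogarithmic factors. The formula is needed only to ensure that no axiom is false on much of the set.

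A set $S\subseteq\{0,1\}^n$ *endangers* a clause if more than an $n^{-11}$ fraction of its points satisfy at most one literal of the clause. To *trim* $S$ by the clause is to remove these points.

**Lemma 3.2.** *With probability $1-o(1)$, the following statements hold.*

(a) *$F$ is unsatisfiable.*

(b) *Every set $U$ of at most $h$ variables is contained in a set $U'$ of at most $\varepsilon n$ variables such that at most $n$ clauses lie entirely in $U'$, and every other clause has at least $k/4$ variables outside $U'$.*

(c) *Start from $\{0,1\}^n$, and repeatedly either intersect with a halfspace or trim by an endangered clause of $F$. If at most $5n^2$ halfspaces are used, and the set has at least $2^{(1-100\varepsilon)n}$ points before each trimming, then there are fewer than $n^5$ trimmings.*

*Proof.* (a) The expected number of satisfying assignments is at most $(2/e)^n$.

(b) Fix a set of $\lfloor\varepsilon n\rfloor$ variables. The expected number of clauses with more than $3k/4$ variables in it is at most $n4^k\varepsilon^{3k/4}\le(16\varepsilon)^{3k/4}$. So the probability that there are $u=\lceil2\varepsilon n/k\rceil$ such clauses is at most $(16\varepsilon)^{3\varepsilon n/2}$. There are at most $(e/\varepsilon)^{\varepsilon n}$ sets, and $64e\sqrt\varepsilon<1$. Hence, with probability $1-o(1)$, every set of at most $\varepsilon n$ variables has fewer than $u$ such clauses.

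Starting from $U$, repeatedly add the variables of a clause that has more than $3k/4$, but not all, of its variables in the current set. After at most $u-1$ additions the set has at most $h+(u-1)k/4\le\varepsilon n$ variables. A $u$th addition is therefore impossible, and the final set is as required.

(c) Fix $S$ with at least $2^{(1-100\varepsilon)n}$ points, and draw four points from it independently. By Hoeffding's inequality, the probability that all four agree on more than $n/7$ coordinates is at most $2^{400\varepsilon n}e^{-n/1568}=e^{-\Omega(n)}$. If they agree on at most $n/7$ coordinates, a random literal is false at all four with probability at most $1/14$.

If each of the four points satisfies at most one literal of a clause, then at least $k-4$ literals are false at all four. Conditioning $k$ independent literals on having distinct variables increases probabilities by a factor of at most 2. By Markov's inequality for the fourth moment, $S$ endangers a random clause with probability at most
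$$q=n^{44}\bigl(2k^4\,14^{4-k}+e^{-\Omega(n)}\bigr).$$
Note that $q\,n2^k\le1/8$.

Let $T=n^5$. A sequence with $T$ trimmings is specified by the halfspaces, the order of the operations, and $T$ clause indices. The indices are distinct, because a clause is never endangered again after it has been used for trimming. For a fixed specification, each of these clauses is independent of the set it trims. The probability that any such sequence exists is thus at most $2^{10n^4}\,2^{5n^2+T}\,(q\,n2^k)^T=o(1)$. ∎

From now on, fix $F$ as in Lemma 3.2 and a refutation that reuses no wide line. We assume that every configuration has at most $n^2$ lines, since otherwise both claims of the theorem hold. In particular, every inference has at most $n^2$ premises.

A partial assignment is *harmless* if it sets at most $\varepsilon n$ variables and every clause of $F$ that it does not satisfy has at least $k/4$ unset variables. A line is *exposed* if it is false on all extensions of some harmless assignment. The line $0\ge1$ is exposed. Let $L^*$ be the first exposed line in the refutation, let $\rho$ be a harmless assignment witnessing this, and let $S_\rho$ be the set of extensions of $\rho$.

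A non-empty set $S\subseteq S_\rho$ is *safe* if the only clauses it endangers are satisfied by $\rho$. The set $S_\rho$ is safe, because $(k+1)2^{-k/4}\le n^{-11}$. An axiom is false on at most an $n^{-11}$ fraction of a safe set.

For a line $L$, let $\alpha(L)$ be the $h$th largest absolute value of a coefficient. Thus $L$ is wide exactly when $\alpha(L)\ge1$. The *weight* of a wide line is
$$\omega(L)=\log\alpha(L)+5\ell.$$
A wide line has size at least $h\,\omega(L)/(6\ell)$.

**Lemma 3.3.** *Suppose that a line $L$ precedes $L^*$ and is false on at least an $n^{-9}$ fraction of a safe set. Then $L$ is wide, and on $S_\rho$ it is equivalent to a line whose coefficient vector $w_L$ satisfies $|w_L|\le2n^3\alpha(L)$.*

*Proof.* Write $L$ as $a\cdot x\ge\theta$ and put $\alpha=\alpha(L)$. Let $U$ contain the $h$ variables with largest coefficients in absolute value, and take $U'$ from Lemma 3.2(b). By safety, there is $x\in S_\rho$ falsifying $L$ such that every clause inside $U'$ is satisfied by $\rho$ or has two true literals.

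Let $x'$ be $x$ itself, or $x$ with one variable flipped that is not set by $\rho$. The restriction of $x'$ to $U'$ is harmless. Since $L$ is not exposed, some point agreeing with $x'$ on $U'$ satisfies $L$. Therefore $\theta-a\cdot x'\le n\alpha$.

Taking $x'=x$ gives $\alpha\ge1$. It also follows that any such flip decreases $a\cdot x$ by at most $n\alpha$. So $D=\theta-\min_{y\in S_\rho}a\cdot y$ satisfies $1\le D\le2n^2\alpha$.

On $S_\rho$, the line $L$ says that a non-negative combination of literals is at least $D$. Lowering every coefficient larger than $D$ to $D$ gives an equivalent line. ∎

## 4 A Static Measure on Sets of Assignments

We need a norm that describes how much a linear form varies on a set, and that never increases when the set shrinks. The standard deviation fails the second requirement. We therefore attach to each set an ellipsoid, built from linear measurements, and use a potential to keep the two in agreement.

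**Definition 4.1.** A *measured set* is a non-empty set $S\subseteq\{0,1\}^n$ together with a real $m\times n$ matrix $A$ and a vector $y\in\mathbb R^m$ such that $\|Ax-y\|_\infty\le1$ for all $x\in S$. Put $G=I+A^{\mathsf T}A$ and $\|v\|_G^2=v^{\mathsf T}Gv$. Let $V$ be the span of the differences of points of $S$, and let $\Lambda=V\cap\mathbb Z^n$. Define
$$
\begin{aligned}
d&=n-\log|S|,\\
N(w)&=\max\{w\cdot v : v\in V,\ \|v\|_G\le1\},\\
Q&=\min_{z\in\mathbb R^n}\bigl(|z-\tfrac12\mathbf 1|^2+|Az-y|^2\bigr),\\
\Delta&=\log\det\nolimits_G(\Lambda)+4\ell\,(n-\dim V),
\end{aligned}
$$
where $\det_G(\Lambda)$ is the Gram determinant of a basis of $\Lambda$ with respect to $G$. The *potential* of the measured set is
$$\Psi=d+\frac{3m\log\ell-\Delta}{\ell^2}-\frac{Q}{\ell^3}.$$

We will always have $m\le n^2$. Then $\|x-x'\|_G^2\le n+4m\le9n^2$ for $x,x'\in S$, and so
$$|w\cdot(x-x')|\le3n\,N(w). \tag{4.1}$$
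Also $N(w)\le|w|$. By (4.1) and the pigeonhole principle, if $N(a)\le1$, then every non-empty $X\subseteq S$ contains a point $x_0$ such that
$$\bigl|\{x\in X:|a\cdot x-a\cdot x_0|\le1\}\bigr|\ge|X|/(4n). \tag{4.2}$$

The first lemma says that a set of small potential is large.

**Lemma 4.2.** *If $m\le n^2$, then $\Psi\ge d/2+m/\ell^2-1$.*

*Proof.* It suffices to show that $Q\le d+m$ and $\Delta\le O(\ell(d+1))+2m\log\ell$.

Let $y'=y-\frac12A\mathbf 1$ and $\xi=(I+AA^{\mathsf T})^{-1}y'$, so that $Q=\xi\cdot y'$. We have $|Ax-y|^2\ge2\xi\cdot(y-Ax)-|\xi|^2$. For uniform $x\in\{0,1\}^n$, Hoeffding's lemma gives
$$2^{-d}e^{-m}\le\mathbb E\,e^{-|Ax-y|^2}\le\exp\bigl(|\xi|^2+|A^{\mathsf T}\xi|^2-2\xi\cdot y'\bigr)=e^{-Q}.$$
This proves the bound on $Q$.

For $\Delta$, choose a maximal set $J$ of coordinates such that no two distinct points of $S$ agree outside $J$. Then $|J|\le d$. By maximality, for every $j\notin J$ there is a difference $u_j$ of two points of $S$ that is supported on $J\cup\{j\}$ and has $j$th entry 1. In particular $n-\dim V\le d$.

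Let $U$ be the matrix with columns $u_j$, and let $V_0$ be its column space. Complete the $u_j$ to a basis of $V$ with at most $d$ further differences. This basis generates a sublattice of $\Lambda$, so
$$\det\nolimits_G(\Lambda)\le(9n^2)^d\,\det(U^{\mathsf T}U)\,\det(G|_{V_0}),$$
where the last determinant is taken in an orthonormal basis of $V_0$. The matrix $U$ consists of an identity block and a block $U_J$ with $|J|$ rows and entries in $\{-1,0,1\}$. By Hadamard's inequality,
$$\det(U^{\mathsf T}U)=\det(I+U_JU_J^{\mathsf T})\le(n+1)^d.$$

For every vector $c$ we have $|Uc|\ge|c|$ and $\|Uc\|_G\le3n^{3/2}|c|$. Hence all eigenvalues of $G|_{V_0}$ are at most $9n^3$. At most $m$ of them exceed 1. At most $r$ of them exceed $1+\ell$, where $r$ is the number of eigenvalues of $A^{\mathsf T}A$ larger than $\ell$.

Let $P$ project onto the corresponding eigenspaces of $A^{\mathsf T}A$. Then $|P(x-x')|^2\le4m/\ell$ for all $x,x'\in S$. By (2.1), either $r\le16m/\ell$ or $2^{-2d}\le2e^{-cr}$. Thus $r=O(d+1+m/\ell)$, and
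$$\log\det(G|_{V_0})\le O(\ell r)+m\log(1+\ell)\le O(\ell(d+1))+2m\log\ell.$$
Combining these estimates gives the bound on $\Delta$. ∎

**Lemma 4.3.** *Suppose that $m\le n^2$, and form a new measured set by passing to a subset of $S$ and appending a row $a$ to $A$ and an entry $t$ to $y$. Let $\hat z$ attain the minimum defining $Q$. The new quantities satisfy $N'\le N$ and*
$$Q'=Q+\frac{(t-a\cdot\hat z)^2}{1+a^{\mathsf T}G^{-1}a},\qquad \Delta'\ge\Delta+\min\{\ell,\ \log(1+N(a)^2)\}.$$

*Proof.* The inequality $N'\le N$ is immediate. The quadratic function defining $Q$ equals $Q+\|z-\hat z\|_G^2$. Adding $(a\cdot z-t)^2$ and minimizing gives $Q'$.

If $V'=V$, replacing $G$ by $G+aa^{\mathsf T}$ multiplies the Gram determinant by $1+N(a)^2$. If the dimension drops by $j\ge1$, complete a basis of $\Lambda'$ to a basis of $V$ with $j$ differences of points of $S$. This gives $\det_G(\Lambda)\le(9n^2)^j\det_{G'}(\Lambda')$. So the first term of $\Delta$ falls by at most $3\ell j$, while the second rises by $4\ell j$. ∎

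We now single out the measured sets used in the proof. Put $B=10\varepsilon n$.

**Definition 4.4.** The set $S_\rho$, with no measurements, is a *state*. Further states are obtained by *steps*. In a step from a state $S$ with $\Psi\le B$, we append a measurement $(a,t)$, possibly $(0,0)$, and choose at most two halfspaces. Let $S^+$ consist of the points of $S$ that lie in these halfspaces and satisfy $|a\cdot x-t|\le1$. The step is allowed if $|S^+|\ge n^{-5}|S|$. The new state is obtained by repeatedly trimming $S^+$ by endangered clauses not satisfied by $\rho$.

We check inductively that all states are safe and have $m\le n^2$. By Lemma 4.2, a state from which a step is taken has $m=O(n\ell^2)$ and $d\le20\varepsilon n+2$. Its construction, including the new step, uses at most $5n^2$ halfspaces. Since $S$ is safe, each trimming removes at most $n^{-11}|S|\le n^{-6}|S^+|$ points. Lemma 3.2(c) therefore applies, and trimming stops after removing at most $|S^+|/n$ points. The result is safe.

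The initial state has $\Psi\le\varepsilon n$. By Lemma 4.3, a step increases $\Psi$ by at most
$$\log\frac{|S|}{|S^+|}+\frac2n+\frac{3\log\ell}{\ell^2}\le6\ell. \tag{4.3}$$

A state with $\Psi\le B$ is *stable* if no step decreases $\Psi$ by $\ell^{-2}$ or more. Since $\Psi\ge-1$, any state with $\Psi\le B$ can be turned into a stable one by finitely many such steps. We call this *stabilizing*. It increases none of $S$, $N$ and $\Psi$.

For $x$ uniform in $S$, write $\operatorname{dev}(w)=\min_{t\in\mathbb R}\mathbb E|w\cdot x-t|$.

**Lemma 4.5.** *In a stable state, $\ell^{-4}N(w)\le\operatorname{dev}(w)\le\ell^4N(w)$ for every $w\in\mathbb R^n$.*

*Proof.* If $N(w)=0$, then $w\cdot x$ is constant on $S$. Otherwise we may rescale $w$.

Suppose that $N(w)=\ell^2$ and $\mathbb E|w\cdot x-t|<\ell^{-2}$ for some $t$. The measurement $(w,t)$ keeps at least a $1-\ell^{-2}$ fraction of $S$. This step increases $d$ by at most $2\ell^{-2}$, and increases $\Delta$ by at least $4\log\ell$. Hence $\Psi$ falls by at least $(\log\ell-2)/\ell^2$, contradicting stability.

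For the upper bound, assume that $N(w)=1$. Let $v\in V$ satisfy $v^{\mathsf T}Gu=w\cdot u$ for all $u\in V$, and put $a=Gv$. Then $a\cdot x-w\cdot x$ is constant on $S$, and $a^{\mathsf T}G^{-1}a=N(a)=1$. Let
$$X=\{x\in S:|a\cdot(x-\hat z)|\ge\ell^3\}.$$
If $|X|\ge|S|/n$, then (4.2) gives a measurement $(a,a\cdot x_0)$, with $x_0\in X$, that keeps a $1/(4n^2)$ fraction of $S$. It increases $Q$ by at least $\ell^6/2$, so $\Psi$ falls by at least $\ell^3/2-6\ell$. This again contradicts stability.

Thus $|X|<|S|/n$. Taking $t$ to be the value of $a\cdot x$ at a point of $S\setminus X$, and using (4.1) on $X$, we obtain $\operatorname{dev}(w)\le2\ell^3+3\le\ell^4$. ∎

## 5 From Slow Progress to Large Space

The next lemma is the core of the argument. If a sequence of lines excludes a stable state in small increments, then a single step reduces the norm of every line in some subinterval. Put $\delta=\ell^{-17}$.

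**Lemma 5.1.** *Let $S$ be a stable state, and let $P_i,\dots,P_{i'}$ be lines such that $P_i$ is true on $S$ and $P_{i'}$ is false on $S$. Suppose that for each $j\in(i,i']$, at most an $n^{-3}$ fraction of $S$ satisfies $P_{j-1}$ and falsifies $P_j$. Suppose also that fewer than $n$ indices are marked.*

*Then there are $i\le s<e\le i'$, with no marked index in $(s,e]$, and a step from $S$ to a state $S'$ on which $P_s$ is true and $P_e$ is false. Moreover, if $s<j<e$ and the line $w\cdot x\ge\theta$ is equivalent to $P_j$ on $S$, then*
$$N(w)\ge\frac1{3n}\qquad\text{and}\qquad N'(w)\le2^{-\delta}N(w).$$

*Proof.* Let $\mu$ be the uniform measure on $S$, let $H_j\subseteq S$ be the set where $P_j$ is false, and put $\gamma=n^{-2}$. For $u=0,\dots,n$, let $s_u$ be the last index with $\mu(H_{s_u})\le\frac13+3\gamma u$. Let $e_u$ be the first index after $s_u$ with $\mu(H_{e_u}\setminus H_{s_u})\ge\gamma$.

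Since increments are at most $n^{-3}$, we have $\frac14\le\mu(H_{s_u})\le\frac12$ and $\mu(H_{e_u})\le\mu(H_{s_u})+2\gamma$. So $e_u\le s_{u+1}$ for $u<n$, and the intervals $(s_u,e_u]$ are disjoint. Choose one of them, $(s,e]$, that contains no marked index. For $s\le j<e$ we have $\mu(H_j\setminus H_s)<\gamma$ and $\mu(H_j)\ge\mu(H_s)$. Hence $H_j$ and $H_s$ differ in measure less than $2\gamma$.

Let $g=-1$ on $H_s$ and $g=1$ on $S\setminus H_s$. Its mean $\bar g$ lies in $[0,\frac12]$. Consider the centred Chow vector
$$\chi=\mathbb E\bigl[(g(x)-\bar g)\,x\bigr]\in V.$$
Let $w\cdot x\ge\theta$ be equivalent on $S$ to some $P_j$ with $s\le j<e$, and put $f(x)=w\cdot x-\theta+\frac12$. The function $f$ takes both signs on $S$. Since $w$ is integral, (4.1) gives $N(w)\ge1/(3n)$. It also gives $|f|\le3nN(w)$ on $S$.

Where $f$ has the sign of $g$, we have $(g-\bar g)f\ge|f|/2$. Elsewhere we have $(g-\bar g)f\ge-3|f|/2$. By Lemma 4.5,
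$$w\cdot\chi=\mathbb E[(g-\bar g)f]\ge\tfrac12\operatorname{dev}(w)-4\gamma\cdot3nN(w)\ge\frac{N(w)}{4\ell^4}.$$
Taking $j=s$ shows that $\chi\ne0$.

Put $a=G\chi/\|\chi\|_G$, so that $N(a)=1$. Using Lemma 4.5 again,
$$\|\chi\|_G=a\cdot\chi\le\tfrac32\operatorname{dev}(a)\le2\ell^4.$$
Apply (4.2) to $X=H_e\setminus H_s$. Take the step that appends $(a,a\cdot x_0)$ and intersects with the halfspaces where $P_s$ is true and $P_e$ is false. It is allowed, since it keeps at least a $\gamma/(4n)$ fraction of $S$.

Choose $G$-orthonormal coordinates on $V$ whose first axis is $\chi$. In these coordinates the new measurement adds $v_1^2$ to the squared norm of $v$. Consequently,
$$N'(w)^2\le N(w)^2-\frac{(w\cdot\chi)^2}{2\|\chi\|_G^2}\le\Bigl(1-\frac1{128\,\ell^{16}}\Bigr)N(w)^2\le2^{-2\delta}N(w)^2.\qquad∎$$

We now return to the refutation. Call a line *$p$-reachable* if it is false on some state of potential at most $p$. By (4.3), if a line is false on at least an $n^{-5}$ fraction of a state of potential at most $p\le B$, then it is $(p+6\ell)$-reachable. By Lemma 3.3, every reachable line preceding $L^*$ is wide.

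For a line $L$, let $\mathcal T(L)$ consist of its wide premises, their wide premises, and so on. Since wide lines are not reused, these lines form a tree below $L$. Such a line is *live* from the time it is derived until the time it is used, and it is in memory throughout that period. Let $W(L)$ be the maximum, over time, of the total weight of the live lines in $\mathcal T(L)$.

If $W(L)>0$, fix a time at which the maximum is attained, and call it the *peak* of $L$. The peak precedes the derivation of $L$. If $L$ is wide, then from its peak until it is used, some line of $\mathcal T(L)\cup\{L\}$ is live. Every wide line has weight at least $\ell$.

**Lemma 5.2.** *Let $K=\ell^{19}$. If $L$ is $L^*$ or precedes it, and $L$ is $p$-reachable for some $p<B$, then $W(L)\ge(B-p)/K$.*

*Proof.* We use induction on the position of $L$ in the refutation. Let $L$ be false on a state $S$ of potential at most $p$.

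Starting from $L$, repeatedly pass to a premise that is false at the largest number of points of $S$. Stop on reaching a line that is false on at most half of $S$. This happens eventually, since axioms are false on at most an $n^{-11}$ fraction of $S$. Write the resulting path as $P_0,\dots,P_T=L$, where $P_{j-1}$ is a premise of $P_j$.

Every line on the path is false on at least a $1/(2n^2)$ fraction of $S$. So $P_0,\dots,P_{T-1}$ are wide and belong to $\mathcal T(L)$. In particular $W(L)\ge\ell$, and we may assume that $B-p>100\ell$.

Put $p_r=p+6\ell(r+1)$. Every line on the path is $p_0$-reachable. Call the premises of $P_j$ other than $P_{j-1}$ the *side premises* at $j$. Say that the index $j$ is *$r$-heavy* if one of them is $p_r$-reachable.

**Case 1: some index $j$ is 1-heavy.** Then two premises of $P_j$ are $p_1$-reachable. By induction, both have $W\ge(B-p_1)/K$. At the later of their peaks, the other premise or a line in its tree is live. Hence
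$$W(L)\ge(B-p_1)/K+\ell\ge(B-p)/K.$$

**Case 2: no index is 1-heavy.** We proceed in rounds $r=0,1,\dots$. In round $r$ we have a stable state $S_r$ of potential at most $p_r$, with norm $N_r$, and an interval $[i,i']\subseteq[0,T]$, such that:

1. $P_i$ is true on $S_r$ and $P_{i'}$ is false on $S_r$;
2. no index in $(i,i']$ is $(r+1)$-heavy;
3. for $i<j<i'$, we have $N_r(w_{P_j})\le2^{-r\delta}|w_{P_j}|$ and $\omega(P_j)\ge r\delta$.

Here $w_{P_j}$ is the vector given by Lemma 3.3. For round 0, take a step from $S$ into the halfspace where $P_0$ is true, stabilize, and use the interval $[0,T]$.

By condition 2, each side premise at an index in $(i,i']$ is false on less than an $n^{-5}$ fraction of $S_r$. A point that satisfies $P_{j-1}$ and falsifies $P_j$ must falsify one of at most $n^2$ side premises. So the increments are at most $n^{-3}$, as Lemma 5.1 requires. In particular, there is an index strictly between $i$ and $i'$. There are now three possibilities.

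*(a) $p_{r+2}\ge B$.* Then $r\ge1$ and $B-p\le6\ell(r+3)$. A path line strictly inside the interval has weight at least $r\delta\ge6\ell(r+3)/K$, and we are done.

*(b) $p_{r+2}<B$, and at least $n$ indices in $(i,i']$ are $(r+2)$-heavy.* Choose a $p_{r+2}$-reachable side premise at each of $n$ such indices. By induction, each has $W\ge(B-p_{r+2})/K$. Consider the latest of their peaks, and let it belong to the side premise at index $j^*$. At that time $P_{j^*}$ has not been derived.

If none of the other chosen premises has been used, their trees contribute $n-1$ further live wide lines. Otherwise some $P_j$ with $i<j<j^*$ has been derived. The last path line derived so far is then live and lies strictly inside the interval, so its weight is at least $\max\{\ell,r\delta\}$.

In both situations the additional weight is at least $6\ell(r+3)/K$, where in the first we use $6\ell(r+3)\le n$. Thus
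$$W(L)\ge\frac{B-p_{r+2}}K+\frac{6\ell(r+3)}K=\frac{B-p}K.$$

*(c) $p_{r+2}<B$, and fewer than $n$ indices in $(i,i']$ are $(r+2)$-heavy.* Mark these indices and apply Lemma 5.1. Stabilize the resulting state to obtain $S_{r+1}$, whose potential is at most $p_{r+1}$, and take $[s,e]$ as the new interval. Conditions 1 and 2 and the norm bound in condition 3 follow from Lemma 5.1.

For $s<j<e$, Lemmas 5.1 and 3.3 also give
$$\frac1{3n}\le N_r(w_{P_j})\le2^{-r\delta}\cdot2n^3\alpha(P_j).$$
Therefore $\omega(P_j)\ge r\delta+\ell-3\ge(r+1)\delta$, and we continue with round $r+1$.

Since $p_r$ grows with $r$, the process ends in (a) or (b). ∎

*Proof of Theorem 3.1.* The line $L^*$ is false on the initial state, so it is $\varepsilon n$-reachable. By Lemma 5.2, some configuration contains wide lines of total weight at least $9\varepsilon n/\ell^{19}$. A wide line of weight $\omega$ has size at least $h\omega/(6\ell)$, so this configuration has total size $\Omega(n^2/\ell^{20})$. If all coefficients have at most $\lambda$ bits, every weight is at most $\lambda+5\ell$, which gives the bound on line space. ∎

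## 6 From Tree-Like to General Refutations?

Our proof does not cover refutations that reuse wide lines. The obstacle is that Lemma 5.1 follows a single halfspace. Throughout the chosen interval, one line excludes almost all of the same region, and this forces it to be correlated with the Chow vector of that region.

With reuse, a refutation can divide the region among several lines. For example, the region $x_1=0$ is excluded by the pair
$$x_1+Mx_2\ge1,\qquad x_1+M(1-x_2)\ge1.$$
For large $M$, neither line has noticeable correlation with $x_1$ relative to its norm. The refutation can also recombine the pair and split on another variable as often as it likes, so that $x_2$ is of no use as a direction common to the whole interval.

In this example, lowering the large coefficients as in Lemma 3.3 removes the difficulty. We do not know how to do this after many linear measurements have been made, when the role of $x_2$ may be played by a dense linear form.

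## 7 Concluding Remarks

Theorem 3.1 and Proposition 2.1 determine the worst-case total space of tree-like semantic cutting planes as $n^2$, and its worst-case line space with $\lambda$-bit coefficients as $n/\lambda$, both up to polylogarithmic factors. In this setting large coefficients can pack many lines into one, but they cannot save more than a polylogarithmic factor in memory.

The main open problem is to prove the same nearly quadratic bound when wide lines may be reused. It would also be interesting to obtain it for formulas of constant width and linear size, as is known for resolution [BGT16]. Finally, we have made no attempt to optimize the logarithmic factors, and we do not know whether any are necessary.
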